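\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NC}{\widetilde{NC}_c}
\newcommand{\NCo}{\widetilde{NC}{}^{\circ}_c}
\newcommand{\tD}{\widetilde D}
\newcommand{\tB}{\widetilde B}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}[2]{(\!(#1\ \,#2)\!)}

\title{Affine noncrossing partitions from a pair of pants}
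\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reading proved that in affine types $\tD$ and $\tB$, the interval $[1,c]_T$ and a larger interval $[1,c]_{T\cup L}$ are isomorphic to posets of symmetric noncrossing partitions of an annulus with double points.
We give a short proof that treats both types and both intervals at once.
An Euler characteristic count on a pair of pants replaces the case analysis of cycle structures.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper gives a short proof of Reading's planar description~\cite{affncD} of the noncrossing partition posets of affine types $\tD$ and $\tB$.
The poset in question is the interval $[1,c]_T$ below a Coxeter element in the absolute order.
Adding to the reflections $T$ a finite set $L$ of permutations, called loops, gives a larger interval $[1,c]_{T\cup L}$.
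The result, Theorem~\ref{main} below, identifies the larger interval with the poset of symmetric noncrossing partitions of an annulus with two double points (type~$\tD$) or one (type~$\tB$).
The smaller interval corresponds to the partitions without dangling annular blocks.
These diagrams extend those of Athanasiadis and Reiner~\cite{AR} in finite type D and of Brestensky and Reading~\cite{affncA} in types $\wt A$ and~$\wt C$.
Their relation to the lattices of McCammond and Sulway~\cite{McSul} is worked out in \cite{affncD,HR}, and we do not revisit it.

The proof in~\cite{affncD}, which builds on Brestensky's thesis~\cite{thesis}, proceeds one cover relation at a time.
It follows a statistic through every way in which a generator can meet the cycles of a permutation, lists the cycle structures that can occur, and matches each move with a cover relation of diagrams, using results of~\cite{surfnc}.
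A second pass treats $[1,c]_T$, and type $\tB$ is then deduced by folding.

We work with whole words instead.
Blowing up the two fixed points of the symmetry and passing to the quotient turns the annulus into a pair of pants~$\Sigma$, and turns a partition into a subsurface of~$\Sigma$.
A word also gives a surface, with one ribbon for each letter.
For a reduced word for $c$, the Euler characteristic forces this surface to be $\Sigma$, possibly with an annulus removed, so prefixes of the word give subsurfaces.
Conversely, cutting a subsurface and its complement into disks gives a reduced word for~$c$.
Finally, a rigidity property of the infinite dihedral group shows that a partition is determined by its permutation.
The argument needs no description of cover relations, and it produces the rank function as a corollary.
Its outside ingredients are the standard permutation representations of the two Coxeter groups and textbook facts about surfaces and coverings~\cite{FM}.

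Several of the ideas are borrowed.
Encoding a product of transpositions by a surface is classical; see \cite{GY,LZ}.
Lemmas~\ref{glue} and~\ref{cut} adapt the ribbon gluing and ribbon removal of Burman and Fesler~\cite{BF}, which Fesler~\cite{Fesler} made equivariant for the finite groups of types B and~D.
The resulting lower bound on length is in the spirit of Hurwitz's bound for transitive factorizations, which Wegener~\cite{Wegener} applies to the affine symmetric group.
Replacing a double point by a hole with two marked points is due, in finite type D, to Nica and Oancea~\cite[Section~7]{NO} and to Krattenthaler and M\"uller~\cite[Section~7]{KM}.
Measuring the rank of a noncrossing partition by its Betti numbers comes from~\cite{surfnc}, and the complementary subsurface is the complement of Kreweras~\cite{Kreweras}.
What we add is the passage to infinite dihedral coverings of a pair of pants, and the proof that results.

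\section{Affine Coxeter groups of types $\tD$ and $\tB$}

In this section, we realize the Coxeter groups of types $\tD_{n-1}$ and $\tB_{n-1}$ as groups of permutations.
We assume $n\ge5$ in type $\tD$ and $n\ge4$ in type $\tB$.
Products of permutations act from right to left.

\subsection{Affine signed permutations}

Let $\Gamma$ be the infinite dihedral group generated by the maps $a\colon x\mapsto-x$ and $b\colon x\mapsto 2n-x$ of the real line.
The product $t=ba$ is translation by $2n$.

\begin{lemma}\label{dihedral}
The group $\Gamma$ has the following properties.
\begin{enumerate}[\quad\rm\bf1.]
\item Every element is conjugate to its inverse.
\item The abelianization is a Klein four-group, whose nonzero elements are the images of $a$, $b$, and $t$.
\item\label{centralizer} Each of $a$, $b$, and $t$ generates its own centralizer.
\item\label{pairs} If $a'$ is conjugate to $a$, $b'$ is conjugate to $b$, and $b'a'=t^{\pm1}$, then a single element of $\Gamma$ conjugates $(a',b')$ to $(a,b)$.
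\end{enumerate}
\end{lemma}

\begin{proof}
The first three assertions are standard.
In the last, $a'$ and $b'$ are reflections in an even and an odd multiple of $n$, and these two points are at distance~$n$.
The group $\Gamma$ permutes the intervals $[kn,(k+1)n]$ transitively and preserves the parity of multiples of $n$.
\end{proof}

The group $\Gamma$ acts freely on $X=\Z\setminus n\Z$, with $n-1$ orbits.
An \newword{affine signed permutation} is a permutation of $X$ that commutes with~$\Gamma$.
For $x$ and $y$ in different orbits, let $\tr xy$ exchange $\gamma x$ with $\gamma y$ for all $\gamma\in\Gamma$.
For $x\in X$ and $g\in\Gamma$, let $[x;g]$ send $\gamma x$ to $\gamma gx$ for all $\gamma\in\Gamma$.
Both permutations fix all other orbits.
We have $[x;g]^{-1}=[x;g^{-1}]$ and $[\gamma x;g]=[x;\gamma^{-1}g\gamma]$.

\subsection{Reflections and loops}

The simple reflections are $s_i=\tr i{i+1}$ for $1\le i\le n-2$, together with $s_{n-1}=\tr{n-2}{n+1}$ and with $s_0=\tr1{-2}$ in type $\tD$ or $s_0=[1;a]$ in type $\tB$.
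The set $T$ of reflections consists of all $\tr xy$ and, in type $\tB$, also all $[x;a]$.
(See \cite[Sections~8.5--8.6]{BB}; our conventions are those of~\cite{affncD}.)
The set of \newword{loops} is $L=\{[x;t]:x\in X\}$.

From now on, the alphabet $\Lambda$ is either $T$ or $T\cup L$.
It is closed under inverses.
For $\pi$ in the group generated by $\Lambda$, let $\ell(\pi)$ be the length of a shortest word for $\pi$ in this alphabet, and call such a word \newword{reduced}.
Write $\sigma\le\pi$ if $\ell(\sigma)+\ell(\sigma^{-1}\pi)=\ell(\pi)$, and let $[1,c]_\Lambda$ be the interval below $c$ in this order.

An element $g\in\Gamma$ is \newword{allowed} if $[x;g]\in\Lambda$.
Thus the conjugates of $a$ are allowed in type $\tB$, the elements $t^{\pm1}$ are allowed when $\Lambda=T\cup L$, and nothing else is allowed.

\section{The symmetric annulus with double points}

In this section, we describe the annulus that \cite{affncD} attaches to a Coxeter element, and we convert it into a pair of pants.

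\subsection{Coxeter elements}

Let $c$ be the product of $s_0,\ldots,s_{n-1}$ in some order.
In type $\tD$, put $p=1$ if $s_0$ and $s_1$ are on the same side of $s_2$ in this product, and $p=2$ otherwise.
In both types, put $q=n-1$ if $s_{n-2}$ and $s_{n-1}$ are on the same side of $s_{n-3}$, and $q=n-2$ otherwise.
The numbers $\pm q$, and in type $\tD$ also $\pm p$, are the \newword{double points}.
For each remaining $i\in\{1,\ldots,n-1\}$, we call $i$ \newword{outer} if $s_{i-1}$ precedes $s_i$, and otherwise we call $-i$ outer.
There are two exceptions: for $i=n-1$ the test is whether $s_{n-3}$ precedes $s_{n-1}$, and for $i=1$ in type $\tD$ it is whether $s_0$ precedes~$s_2$.

Let $\Gamma$ act on the strip $\R\times[-1,1]$, with $a$ and $b$ acting as the half-turns about $(0,0)$ and $(n,0)$.
Place the elements of $X$ in the strip equivariantly, with each outer number $i$ at $(i,1)$, with $q$ at $(n,0)$, and in type $\tD$ with $p$ at $(0,0)$.
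Thus two integers share each translate of $(n,0)$, and in type $\tD$ each translate of $(0,0)$.

The quotient of the strip by $\langle t\rangle$ is an annulus $A$, on which $a$ induces an involution $\phi$ with two fixed points.
The images of the integers are the \newword{numbered points} of~$A$, labeled $\pm1,\ldots,\pm(n-1)$.
The date line of~\cite{affncD} is the image of $\{n\}\times[-1,1]$.
The following formula for $c$ is in~\cite{affncD}, and we include a proof.

\begin{lemma}\label{cox}
The element $c$ sends each integer on the top edge of the strip to the next one to its right, and it exchanges any two integers that share a location.
\end{lemma}

\begin{proof}
Let $Y\subseteq X$ be the set of integers on the two edges, and let $y_1<\cdots<y_k$ be its elements between $0$ and $n$.
Put $r_0=[y_1;a]$, $r_k=[y_k;b]$, and $r_i=\tr{y_i}{y_{i+1}}$ for $0<i<k$.
By commutations, the two letters at a forked end of the Coxeter diagram can be moved next to each other, or to the two sides of their common neighbor.
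Do this at one forked end after the other, each time applying one of the identities
\begin{align*}
s_0s_1&=[1;a][2;a],&s_0s_2s_1&=[2;a][1;a]\tr13,\\
s_{n-2}s_{n-1}&=[n{-}1;b][n{-}2;b],&s_{n-2}\tr y{n{-}2}s_{n-1}&=[n{-}2;b]\tr y{n{-}1}[n{-}1;b],
\end{align*}
or its inverse.
The first row is used only in type $\tD$.
In the second row, $\tr y{n-2}$ is $s_{n-3}$ or the letter that has replaced it.
The result writes $c$ as $[q;b]$, times $[p;a]$ in type $\tD$, times a product of $r_0,\ldots,r_k$ in which $r_{i-1}$ precedes $r_i$ exactly when $y_i$ is outer.

Each two consecutive elements of $Y$ are exchanged by exactly one $r_i$.
An element of $Y$ is on the top edge exactly when the letter that raises it acts before the letter that lowers it.
So an element on the top edge is first raised, and it keeps rising until it reaches the next element on the top edge, where it stays.
\end{proof}

\subsection{Blowing up the fixed points}

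Replace each point $(kn,0)$ of the strip by its circle of directions, and call the resulting surface $\wt\Sigma$.
The group $\Gamma$ acts freely on~$\wt\Sigma$.
The quotient $\Sigma$ is a pair of pants, that is, a sphere with three holes.
Its boundary circles are $C_t$, coming from the edges of the strip, $C_a$, coming from $(0,0)$, and $C_b$, coming from $(n,0)$.

Replace each $x\in X$, equivariantly, by a short closed interval $I_x\subset\partial\wt\Sigma$.
Two integers that shared a location become opposite intervals on the corresponding circle.
The images of these intervals in $\Sigma$ are called \newword{marks}.
The circle $C_b$ has one mark.
The circle $C_a$ has one mark in type $\tD$ and none in type $\tB$.

\section{Surfaces and permutations}

In this section, we relate words in $\Lambda$ to surfaces.

\subsection{Labeled surfaces}

A \newword{$\Gamma$-surface} is a compact oriented surface $M$, possibly disconnected, with a covering $\wt M\to M$ on whose fibers $\Gamma$ acts simply transitively by deck transformations.
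Each boundary circle has a \newword{monodromy}.
This is a conjugacy class in $\Gamma$, which we name by a representative.
By Lemma~\ref{dihedral}, it does not depend on the direction of travel.
The \newword{color} of the circle is the image of its monodromy in the abelianization of~$\Gamma$.
The boundary of a component of $M$ is null-homologous, so
\begin{equation}\label{colors}
\text{on each component, the colors of the boundary circles sum to zero.}
\end{equation}
We call $M$ \newword{planar} if each component is a sphere with one or more holes.

A \newword{labeled surface} is a $\Gamma$-surface with disjoint closed intervals $I_x\subset\partial\wt M$, for $x\in X$, such that $\gamma I_x=I_{\gamma x}$.
Their images in $M$ are its $n-1$ \newword{marks}.
A boundary circle of $M$ is \newword{marked} if it contains a mark, and \newword{empty} otherwise.
We call $M$ \newword{admissible} if every component has a mark and every empty circle has allowed monodromy.
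The \newword{rank} of $M$ is
\[\rk M=n-1-\chi(M).\]

We always walk along boundaries with the surface on the right.
Let $\perm(M)$ be the affine signed permutation that sends $x$ to $y$ when $I_y$ is the next interval after $I_x$ on $\partial\wt M$.
The marked circles can be read from $\pi=\perm(M)$.
They correspond to the cycles of $\pi$ on $X/\Gamma$, and if $\pi^k(x)=gx$ with $k>0$ minimal, then the circle of $x$ has monodromy~$g$.

\begin{example}
The pair of pants $\Sigma$ is an admissible labeled surface of rank~$n$, and $C_g$ has monodromy~$g$.
Lemma~\ref{cox} says that $\perm(\Sigma)=c$.
\end{example}

\subsection{Gluing and cutting}

\begin{lemma}\label{glue}
For any word $\tau_1\cdots\tau_k$ in $\Lambda$, there are admissible labeled surfaces $M_0\subset\cdots\subset M_k$, all with the same marks, such that $\perm(M_j)=\tau_1\cdots\tau_j$ and $\rk M_j=j$.
Every empty circle of $M_j$ is also an empty circle of $M_{j+1}$.
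\end{lemma}

\begin{proof}
Let $M_0$ consist of $n-1$ disks with one mark each.
Given $M_{j-1}$, choose equivariantly two short intervals $F_z$ and $F'_z$, in that order, just after each $I_z$.
For every $\gamma\in\Gamma$, attach a ribbon to $\wt M_{j-1}$, compatibly with the orientation.
It runs from $F_{\gamma x}$ to $F_{\gamma y}$ if $\tau_j=\tr xy$, and from $F_{\gamma x}$ to $F'_{\gamma gx}$ if $\tau_j=[x;g]$.
The quotient $M_j$ has one more ribbon than $M_{j-1}$, so its rank is larger by one.

A walk leaving $I_z$ now continues as if it had left $I_{\tau_j(z)}$, so the permutation is multiplied on the right by $\tau_j$.
When $\tau_j=[x;g]$, the gap between the two feet of the ribbon and one side of the ribbon form a new empty circle, with monodromy~$g$.
No other empty circle is created or changed.
\end{proof}

\begin{lemma}\label{cut}
Let $M$ be a planar labeled surface whose empty circles have allowed monodromy.
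Then $\perm(M)$ is a product of at most $\rk M$ letters of $\Lambda$.
\end{lemma}

\begin{proof}
A component without marks is not a disk, because $1$ is not allowed.
Discarding it therefore does not increase the rank.
So we assume that $M$ is admissible.
Then $\rk M\ge0$, and we use induction on the rank.
Write $\pi=\perm(M)$.

If some component has two marks, cut it along a simple arc that starts just after one mark and ends just after the other.
A lift of this arc joins points just after some $I_x$ and $I_y$, and the cut changes $\pi$ to $\pi\tr xy$.
Otherwise, if some component has an empty circle, cut along a simple arc from just after its mark to that circle.
A walk leaving a lift $I_x$ of the mark now follows the cut, goes around the formerly empty circle, and returns just after $I_{gx}$ for some allowed~$g$.
So $\pi$ changes to $\pi[x;g]$.
In both cases the new surface is planar and admissible, and its rank is smaller by one, so induction applies.

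If neither cut is available, then $M$ consists of disks with one mark each, and $\pi=1$.
\end{proof}

\subsection{Extending homeomorphisms}

\begin{lemma}\label{extend}
Let $M$ and $M'$ be connected planar $\Gamma$-surfaces.
Suppose that the list of monodromies of the boundary circles of $M$ is one of
\begin{equation}\label{list}
(1),\qquad(a,a),\qquad(b,b),\qquad(t,t),\qquad(a,b,t).
\end{equation}
Then every equivariant orientation-preserving homeomorphism $f\colon\partial\wt M\to\partial\wt M'$ extends to an equivariant homeomorphism $\wt M\to\wt M'$.
\end{lemma}

\begin{proof}
The map $f$ induces a homeomorphism $\partial M\to\partial M'$ that preserves orientations and monodromies.
Both surfaces are spheres with the same number of holes, so this extends to a homeomorphism $h\colon M\to M'$.
For each list in \eqref{list}, the homomorphism $\pi_1(M)\to\Gamma$ that defines the covering is determined up to conjugacy by the monodromies of the boundary circles.
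This is clear for a disk or an annulus, and it is Lemma~\ref{dihedral}.\ref{pairs} for a pair of pants.
Hence $h$ lifts to an equivariant homeomorphism $\tilde h\colon\wt M\to\wt M'$.

Over each boundary circle, $\tilde h$ differs from $f$ by an equivariant automorphism of the covering of that circle.
If $M$ is a disk, the covering is trivial, and another choice of lift removes the difference.
Otherwise, these automorphisms form a copy of the centralizer of the monodromy.
By Lemma~\ref{dihedral}.\ref{centralizer}, they are the powers of the automorphism that moves each point once around the circle.
A Dehn twist in a collar of the circle lifts to an equivariant homeomorphism that induces this automorphism and is the identity away from the collar.
Composing $\tilde h$ with powers of these lifts makes it agree with $f$.
\end{proof}

\section{Symmetric noncrossing partitions}

In this section, we define the poset of diagrams, translate it to $\Sigma$, and prove the isomorphism.

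\subsection{Noncrossing partitions}

We summarize the definitions of \cite[Sections~5 and~7]{affncD}.
A \newword{boundary segment} of $A$ is the part of $\partial A$ between consecutive numbered points.
An \newword{arc} is a curve with ends at numbered points that, apart from its ends, is simple and avoids $\partial A$ and the double points.
It may not cut off a monogon or be parallel to a boundary segment.
It meets its image under $\phi$ at most at its ends, except that in type $\tB$ it may equal its image.
A \newword{block} is a subset of $A$ that contains a numbered point and has one of the following forms.
\begin{itemize}
\item A \newword{degenerate block} is a numbered point, or an arc or boundary segment joining two distinct numbered points.
\item A \newword{disk block} is a disk bounded by arcs and boundary segments.
Monogons and digons with no double point inside are excluded, since degenerate blocks stand for them.
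\item An \newword{annular block} is an annulus that winds around $A$.
Each of its boundary components is a union of arcs and boundary segments, or is a closed curve avoiding $\partial A$ and the double points.
If a curve of the second kind occurs, the block is \newword{dangling}.
\end{itemize}
A block with the location of a double point in its interior contains both numbered points there.
Otherwise, a corner of a block at that location carries one of the two labels.
The map $\phi$ exchanges these labels, and corners with opposite labels count as disjoint.
A $\phi$-invariant disk may have both corners, and is then called \newword{stitched}.

A \newword{symmetric noncrossing partition} is a set of disjoint blocks, permuted by~$\phi$, that covers the numbered points and includes at most two annular blocks.
Partitions are taken up to isotopies that commute with $\phi$ and fix $\partial A$ and the double points.
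We write $\cP\le\cQ$ if there are representatives in which every block of $\cP$ lies in a block of $\cQ$, with nested corners carrying the same label.
This defines the poset $\NC$.
The partitions without dangling blocks form the subposet $\NCo$.

To define $\perm(\cP)$, lift the blocks to the strip, treating degenerate blocks as thin disks.
Walk along the boundary of each lifted block and send each integer to the next one met.
At a corner labeled $i$, the integer met is the one at that location congruent to $i$ modulo $2n$.
Two integers that share a location in the interior of a lifted block are exchanged.
In \cite{affncD}, the same rule is expressed by counting crossings of the date line.

\subsection{Thick partitions}

A \newword{thick partition} is a compact subsurface $P\subseteq\Sigma$ with the following properties.
\begin{enumerate}[\quad(i)]
\item $P\cap\partial\Sigma$ is the union of the marks, possibly together with $C_a$ in type $\tB$.
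\item Every component of $P$ contains a mark.
\item Apart from $C_a$, there is at most one empty circle of $P$.
This circle, called the \newword{ring}, is parallel to $C_t$.
\end{enumerate}
Its preimage $\wt P\subseteq\wt\Sigma$ makes $P$ a labeled surface.
For $\Lambda=T\cup L$ it is always admissible, and for $\Lambda=T$ it is admissible exactly when it has no ring.
The arcs of $\partial P$ between consecutive marks are its \newword{edges}.

\begin{lemma}\label{blocks}
Let $P$ be a thick partition.
\begin{enumerate}[\quad\rm\bf1.]
\item\label{types} The boundary monodromies of each component form one of the lists \eqref{list}.
\item\label{unique} For each $g\in\{a,b,t\}$, at most one component has a boundary circle with monodromy $g$.
\item\label{determined} The permutation $\perm(P)$ determines which marked circles lie on a common component, and the monodromies of the empty circles on that component.
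\end{enumerate}
\end{lemma}

\begin{proof}
View $\Sigma$ as a subset of the sphere.
A boundary circle of a component $E$ bounds a disk on the side away from $E$, and we say that it \emph{surrounds} the holes in that disk.
A marked circle surrounds the holes that carry its marks.
Together with~(iii), this shows that every boundary circle surrounds at least one hole.
So the boundary circles of $E$ define a set partition of the three holes.
A circle that surrounds only~$C_g$, or only the other two holes, has monodromy $g$.
A circle that surrounds all three has monodromy~$1$.
The five set partitions therefore give the five lists \eqref{list}.

A component with a circle of monodromy $g\in\{a,b,t\}$ has a circle that surrounds only $C_g$.
For $g=a$ or $b$, this circle is not the ring.
So it contains the unique mark on $C_g$, or it is the empty circle $C_a$, and only one component can have such a circle.
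For $g=t$, suppose that two components have such circles.
Their interiors contain curves parallel to $C_t$, which bound an annulus in the interior of $\Sigma$.
Each of the two components has a boundary circle separating these curves.
Both circles lie in the annulus and so are empty, contradicting (iii).

For the last assertion, recall that $\perm(P)$ determines the marked circles and their monodromies.
Each circle with monodromy $1$ bounds a disk component.
All circles with monodromy $b$ are marked.
If there is exactly one, then by the first two assertions all circles with nontrivial monodromy bound a single pair of pants.
Otherwise no component is a pair of pants, and for each $g\in\{a,b,t\}$ the circles with monodromy~$g$, if there are any, bound a single annulus.
Every component has a marked circle, and its empty circles are the ones needed to complete its list.
\end{proof}

\begin{proposition}\label{dictionary}
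There is a surjection $P\mapsto\overline P$ from thick partitions to $\NC$ with the following properties.
\begin{enumerate}[\quad\rm\bf1.]
\item\label{same perm} $\perm(\overline P)=\perm(P)$, and $\overline P$ has a dangling block if and only if $P$ has a ring.
\item\label{same order} $\cP\le\cQ$ if and only if $\cP=\overline P$ and $\cQ=\overline Q$ for some $P\subseteq Q$.
\item\label{same class} If an equivariant homeomorphism of $\wt\Sigma$ is the identity on $\partial\wt\Sigma$ and takes $\wt P$ to $\wt Q$, then $\overline P=\overline Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct $\overline P$ in three steps.
First, whenever an edge of $P$ and a stretch of $\partial\Sigma$ between consecutive marks bound a disk, add that disk to $P$.
Second, take the preimage in $\wt\Sigma/\langle t\rangle$, and shrink the marks and the two blown-up circles to points, keeping the labels.
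This gives a $\phi$-invariant subset of $A$.
Third, symmetrically replace each monogon or digon with no double point inside by a point or a curve within it, using a boundary segment when one is a side of the digon.

A circle of $P$ that surrounds only $C_a$ or only $C_b$ coincides with that circle after the first step, so the corresponding fixed point becomes an interior point.
The edges that survive the third step are arcs and boundary segments.
Thus the components listed in Lemma~\ref{blocks}.\ref{types} become the following blocks.
\[\begin{array}{c|l}
(1)&\text{two disk blocks or degenerate blocks, exchanged by }\phi\\
(a,a)\text{ or }(b,b)&\text{a $\phi$-invariant disk (perhaps stitched) or a $\phi$-invariant arc}\\
(t,t)&\text{two annular blocks, exchanged by }\phi\\
(a,b,t)&\text{a $\phi$-invariant annular block}
\end{array}\]
By Lemma~\ref{blocks}.\ref{unique}, there are at most two annular blocks, so $\overline P\in\NC$.
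They dangle exactly when $P$ has a ring.
A marked circle surrounding only $C_a$ or only $C_b$ contributes to $\perm(P)$ the exchange of the two integers at a double point.
The other marked circles lift to the boundary walks that define $\perm(\overline P)$.
This proves the first assertion.

To reverse the construction, take a representative of $\cP\in\NC$.
Thicken its degenerate blocks and the numbered points slightly, and blow up the fixed points.
At a double point that is not interior to a block, the blocks occupy two opposite sectors with opposite labels.
Twist a neighborhood of the blown-up circle, symmetrically, so that each sector lands on the mark with its label.
Then push the blocks off the stretches of boundary between marks.
The image $P$ in $\Sigma$ satisfies (i) and~(ii).
Apart from $C_a$, it has one empty circle, parallel to $C_t$, for each $\phi$-orbit of dangling blocks.
Two such orbits would contain more than two annular blocks, because two $\phi$-invariant annular blocks would meet at the fixed points.
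So (iii) holds, and $\overline P=\cP$.

Both constructions can be applied to two nested partitions at once.
In the first, suppose $P\subseteq Q$ and an edge of $P$ cuts off a disk.
The edge of $Q$ with the same starting point lies in that disk, so after the first step $Q$ also contains the disk.
If a component of $Q$ collapses in the third step, the components of $P$ inside it collapse to the same point or curve, or to ends of that curve.
In the second construction, one twist serves for both partitions at a double point, because nested corners have the same label.
(If the double point is interior to a block of $\cQ$, we twist inside that block.)
This proves the second assertion.

A homeomorphism as in the third assertion descends to the strip, to $A$, and to the disk $A/\phi$, where it fixes the boundary and the two branch points.
Up to isotopy fixing these, every such homeomorphism of the disk is a power of the Dehn twist about the boundary \cite[Chapter~9]{FM}.
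The isotopy lifts to the strip.
The lift of the $k$th power of the twist that fixes the points $(jn,0)$ translates the top edge by $t^{\pm k}$.
Our homeomorphism fixes both these points and the top edge, so $k=0$.
The induced homeomorphism of $A$ is therefore symmetrically isotopic to the identity.
It takes a representative of $\overline P$ to a representative of $\overline Q$, labels included.
\end{proof}

\subsection{Isomorphism}

We can now state the theorem of \cite[Sections~5.2 and~7.3]{affncD}.

\begin{theorem}\label{main}
Let $c$ be any Coxeter element of type $\tD_{n-1}$ or $\tB_{n-1}$.
The map $\perm$ is an isomorphism of posets from $\NC$ to $[1,c]_{T\cup L}$, and its restriction to $\NCo$ is an isomorphism onto $[1,c]_T$.
\end{theorem}

The theorem follows from three propositions, which are proved in Sections~\ref{chain sec}, \ref{order sec}, and~\ref{inj sec}.
They hold for either choice of $\Lambda$.

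\begin{proposition}\label{chain}
We have $\ell(c)=n$.
For every reduced word $\tau_1\cdots\tau_n$ for~$c$, there are admissible thick partitions $P_0\subseteq\cdots\subseteq P_n$ with $\perm(P_j)=\tau_1\cdots\tau_j$.
\end{proposition}

\begin{proposition}\label{order}
If $P\subseteq Q$ are admissible thick partitions, then
\[\perm(P)\le\perm(Q)\le c\qquad\text{and}\qquad\ell(\perm(P))=\rk P.\]
\end{proposition}

\begin{proposition}\label{inj}
If $P$ and $P'$ are thick partitions with $\perm(P)=\perm(P')$, then $\overline P=\overline{P'}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Propositions~\ref{chain}--\ref{inj}]
Let $N$ be $\NC$ if $\Lambda=T\cup L$, and $\NCo$ if $\Lambda=T$.
By Proposition~\ref{dictionary}, a thick partition $P$ is admissible exactly when $\overline P\in N$, and we may compute permutations and order relations on thick partitions.
Proposition~\ref{order} shows that $\perm$ is an order-preserving map from $N$ to $[1,c]_\Lambda$, and Proposition~\ref{inj} shows that it is one-to-one.
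If $\sigma\le\pi\le c$, then some reduced word for $c$ has a prefix for $\sigma$ and a weakly longer prefix for $\pi$.
Proposition~\ref{chain} gives $\cP\le\cQ$ in $N$ with $\perm(\cP)=\sigma$ and $\perm(\cQ)=\pi$.
So the map is onto, and its inverse preserves order.
\end{proof}

Reading Euler characteristics from the table in the proof of Proposition~\ref{dictionary}, we recover the rank function of \cite[Theorems~4.5 and~4.6]{surfnc}.

\begin{corollary}
The posets $\NC$ and $\NCo$ are graded.
A partition with $d$ pairs of non-annular blocks exchanged by $\phi$ and with $e$ annular blocks fixed by $\phi$ has rank $n-1-d+e$.
\end{corollary}

\subsection{Proof of Proposition~\ref{chain}}\label{chain sec}

Let $\tau_1\cdots\tau_k$ be any word for $c$, and let $M_0\subset\cdots\subset M_k=M$ be given by Lemma~\ref{glue}.
Since $\perm(M)=\perm(\Sigma)$, the surface $M$ has one marked circle with monodromy $t$, one with monodromy $b$, and in type $\tD$ one with monodromy $a$.
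Its other boundary circles are empty, and have monodromy $t$ or, in type $\tB$, possibly $a$.

Thus no circle has color zero, and exactly one has color $b$.
By \eqref{colors}, every component has at least two boundary circles, and the component $E$ with the circle of color $b$ has at least three.
Hence $\chi(M)\le-1$, so $k=\rk M\ge n$.
As $c$ is a product of $n$ simple reflections, $\ell(c)=n$.

Now suppose $k=n$.
Then $E$ is a pair of pants, with monodromies $(a,b,t)$ by~\eqref{colors}, and all other components are annuli.
The only marked circle that can lie outside $E$ is the one with monodromy~$t$.
So either $M=E$, or $M$ is the disjoint union of $E$ and one annulus.
In the first case, put $M^+=M$.
In the second case, $E$ and the annulus each have one empty circle with monodromy $t$.
Join these two circles by an annulus~$Z$, extend the covering over $Z$, and call the result $M^+$.
The covering extends because $t$ is conjugate to $t^{-1}$.

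In both cases $M^+$ is a pair of pants with $\perm(M^+)=c$.
Like $\Sigma$, it has no empty circle in type $\tD$, and one empty circle, with monodromy $a$, in type $\tB$.
So there is an equivariant orientation-preserving homeomorphism $\partial\wt M^+\to\partial\wt\Sigma$ taking each $I_x$ to $I_x$.
We extend it by Lemma~\ref{extend} and use it to identify $M^+$ with~$\Sigma$.

Each empty circle of $M_j$ is an empty circle of $M$.
It is therefore $C_a$ or a boundary circle of $Z$, and the latter are parallel to $C_t$.
Let $P_j=M_j\cup Z$ if both boundary circles of $Z$ are empty circles of $M_j$, and let $P_j=M_j$ otherwise.
The surfaces $P_j$ are nested and admissible, have the required permutations, and satisfy (ii) and~(iii).
Shrinking them slightly, the smaller ones more than the larger, arranges (i).
\qed

\begin{example}
The word $\tr1{2n+2}\tr12$ and the word $[2;t][1;t^{-1}]$ have the same product.
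The first joins two disks by two ribbons, making an annulus with both circles marked.
The second makes two annuli, each with an empty circle.
Inserting $Z$ between them gives the same labeled surface as the first word.
This explains why a partition may not have two rings.
\end{example}

\subsection{Proof of Proposition~\ref{order}}\label{order sec}

Let $P$ be a thick partition, and let $Q\supseteq P$ be a thick partition or $\Sigma$ itself.
Write $\sigma=\perm(P)$ and $\pi=\perm(Q)$.
Shrink $P$ so that its edges (apart from their ends) and its ring lie in the interior of $Q$.
The \newword{complement} of $P$ in $Q$ is the closure $K$ of $Q\setminus P$.

Make $K$ a labeled surface by using as its intervals the arcs $J_x$ of $\partial\wt Q$ that run from the end of $I_x$ to the start of $I_{\pi(x)}$.
After $J_x$, the boundary of $\wt K$ runs backward along an edge of $\wt P$ to the end of $I_{\sigma^{-1}\pi(x)}$, where $J_{\sigma^{-1}\pi(x)}$ starts.
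Also, $P\cap K$ consists of $n-1$ edges and at most one circle, so $\chi(Q)=\chi(P)+\chi(K)-(n-1)$.
Therefore
\begin{equation}\label{complement}
\perm(K)=\sigma^{-1}\pi\qquad\text{and}\qquad\rk K=\rk Q-\rk P.
\end{equation}
Every empty circle of $K$ is an empty circle of $P$ or of $Q$.

Now let $P\subseteq Q$ be admissible thick partitions.
Apply Lemma~\ref{cut} to $P$, to its complement in $Q$, and to the complement of $Q$ in $\Sigma$.
With Proposition~\ref{chain} and~\eqref{complement}, this gives
\begin{align*}
n=\ell(c)&\le\ell(\pi)+\ell(\pi^{-1}c)\le\ell(\sigma)+\ell(\sigma^{-1}\pi)+\ell(\pi^{-1}c)\\
&\le\rk P+(\rk Q-\rk P)+(n-\rk Q)=n.
\end{align*}
Equality holds throughout, so $\sigma\le\pi\le c$ and $\ell(\sigma)=\rk P$.
\qed

\subsection{Proof of Proposition~\ref{inj}}\label{inj sec}

Write $\pi=\perm(P)=\perm(P')$, and let $K$ and $K'$ be the complements of $P$ and $P'$ in $\Sigma$.
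By \eqref{complement}, both have permutation $\pi^{-1}c$.
Both are thick partitions with respect to the intervals $J_x$.
Indeed, (i) and (iii) are clear, and a component without marks would be bounded by the ring, by $C_a$, or by both, contrary to \eqref{colors}.
Each boundary circle of $\Sigma$ has as many of the new marks as of the old, so Lemma~\ref{blocks} applies to $K$ and $K'$ as well as to $P$ and $P'$.

Define an equivariant homeomorphism $f\colon\partial\wt\Sigma\cup\partial\wt P\to\partial\wt\Sigma\cup\partial\wt P'$ as follows.
It is the identity on $\partial\wt\Sigma$.
It takes the edge of $\wt P$ from $I_x$ to $I_{\pi(x)}$ to the edge of $\wt P'$ with the same ends.
By Lemma~\ref{blocks}.\ref{determined}, $P$ has a ring if and only if $P'$ does.
In that case both rings have monodromy $t$, so we can let $f$ take the preimage of one to the preimage of the other, preserving the boundary orientations.

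By Lemma~\ref{blocks}.\ref{determined}, $f$ matches the boundary of each component of $P$ with the boundary of a component of $P'$, and it does the same for $K$ and $K'$.
By Lemma~\ref{blocks}.\ref{types} and Lemma~\ref{extend}, $f$ extends equivariantly over all of these components.
The result is an equivariant homeomorphism of $\wt\Sigma$ that is the identity on the boundary and takes $\wt P$ to $\wt P'$.
Proposition~\ref{dictionary}.\ref{same class} now gives $\overline P=\overline{P'}$.
\qed

\end{document}
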